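# A short proof of the extinction–persistence dichotomy for a parabolic-ODE SIS epidemic model with saturated incidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an SIS epidemic model with incidence $SI/(m(x)+S+I)$ in which only one population moves. For immobile susceptibles in a high-risk habitat, Peng, Salako and Wu proved that every solution converges uniformly to a disease-free state or to the endemic equilibrium. We give a short proof of this theorem. It rests on one differential inequality, which says that the squared distance to an explicit state decays at a rate proportional to the number of infected individuals. The only analytic tools are the Neumann heat kernel and the Poincaré inequality. We also reprove the other five theorems of their paper, and obtain convergence for immobile infected individuals with no restriction on the risk levels.

## 1. Introduction

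Reaction-diffusion epidemic models describe how movement and spatial heterogeneity affect the spread of a disease. Allen et al. [1] introduced such a model of SIS type with incidence $SI/(S+I)$. Gao et al. [3] studied its counterpart with saturated incidence:
$$
\partial_tS=d_S\Delta S+F,\qquad \partial_tI=d_I\Delta I-F,\qquad F:=\gamma(x)I-\frac{\beta(x)SI}{m(x)+S+I}.\tag{1.1}
$$
Here $S$ and $I$ are the susceptible and infected densities in a bounded domain $\Omega\subset\mathbb R^n$ with smooth boundary. The transmission rate $\beta>0$, the recovery rate $\gamma>0$ and the saturation function $m\ge0$ are continuous on $\bar\Omega$.

A lockdown of one population is modelled by setting its diffusion rate to zero. This gives the systems
$$
\partial_tS=F,\qquad \partial_tI=d_I\Delta I-F,\qquad \partial_\nu I|_{\partial\Omega}=0,\tag{1.2}
$$
and
$$
\partial_tS=d_S\Delta S+F,\qquad \partial_tI=-F,\qquad \partial_\nu S|_{\partial\Omega}=0.\tag{1.3}
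$$
The initial data $S_0,I_0$ are continuous and nonnegative, with $I_0\not\equiv0$. The total population $N=\int_\Omega(S+I)$ is conserved.

Salako and Wu [8] studied these systems for $m\equiv0$ and for mass-action incidence. Peng, Salako and Wu [7] treated $m\not\equiv0$. Their principal result [7, Theorem 2.1] is a dichotomy for (1.2) when $\beta>\gamma$, and we know of no other proof of it. They show that the dissipation of a Lyapunov functional tends to zero. This requires a Harnack inequality [4], parabolic $C^1$ estimates, and a long verification that the dissipation is Hölder continuous in time, since $m+S+I$ can degenerate. They then identify the $\omega$-limit set of $I$, and treat extinction in two further subcases.

We use the same functional, centred at the expected limit. The centred functional $E$ satisfies
$$
E'(t)\le-c\,E(t)\int_\Omega I(t-1,\cdot).\tag{1.4}
$$
If the infected mass is not integrable in time, then $E\to0$. If it is integrable, then so is $\|\partial_tS\|_\infty$. In both cases the solution converges, and no Hölder estimate, compactness or limit set is needed.

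Several ingredients are borrowed. The functional and the linear form (3.4) of the system come from [7]. Splitting according to the time integral of $I$ appears in [8, Subsection 3.1] and in the extinction case of [7]. Bounding a quadratic entropy by its dissipation, when some species do not diffuse, is the method that Fellner, Prager and Tang [2] applied to linear reaction networks with constant rates. Our contribution is to run this method with a rate that may tend to zero, so that one estimate covers both persistence and slow extinction.

Section 2 states the results. Section 3 proves those for (1.2), with the dichotomy occupying Subsection 3.1. Section 4 treats (1.3), and Section 5 contains a short discussion.

## 2. Statement of main results

As in [7], let $H^+$, $H^0$ and $H^-$ be the subsets of $\bar\Omega$ on which $\beta-\gamma$ is positive, zero and negative, and let $M^+=\{m>0\}$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and set
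$$
\rho=\frac{\beta-\gamma}{\gamma},\qquad a=\frac{\gamma I}{m+S+I},\qquad B=\|\beta\|_\infty+\|\gamma\|_\infty,
$$
with $a=F=0$ where $I=0$. Then
$$
F=a\,(m+I-\rho S),\qquad 0\le a\le\gamma,\qquad |F|\le BI.\tag{2.1}
$$

The function $F$ is globally Lipschitz in $(S,I)\in[0,\infty)^2$, vanishes for $I=0$, and is nonnegative for $S=0$. Standard semigroup theory [6] therefore gives each system a unique global nonnegative solution. It belongs to $C([0,\infty),C(\bar\Omega))\cap C^1((0,\infty),C(\bar\Omega))$, and its diffusing component lies in $W^{2,p}(\Omega)$ for $t>0$ and $p<\infty$.

### 2.1. Results for system (1.2)

We begin with the dichotomy [7, Theorem 2.1].

**Theorem 2.1.** *Fix $d_I>0$ and suppose that $H^+=\bar\Omega$. Set*
$$
r=\frac{\gamma}{\beta-\gamma},\qquad \tilde I=\frac{N-\int_\Omega rm}{\int_\Omega(1+r)},\qquad \tilde S=r(m+\tilde I).
$$
*The solution of (1.2) satisfies exactly one of the following as $t\to\infty$.*

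1. *$\|I(t)\|_\infty\to0$ and $\|S(t)-S^*\|_\infty\to0$, where $S^*\in C(\bar\Omega)$ is nonnegative, $\int_\Omega S^*=N$, and $S^*>0$ on $M^+$.*
2. *$\tilde I>0$, $\|I(t)-\tilde I\|_\infty\to0$ and $\|S(t)-\tilde S\|_\infty\to0$.*

*If $N\le\int_\Omega rm$, then the first alternative holds.*

**Remark 2.1.** The condition $\tilde I>0$ is not printed in the statement in [7], but it is part of the proof there. Without it the alternatives can overlap. For example, if $\beta=2$, $\gamma=m=1$, $S_0=0$ and $I_0=1$, then $I=1/(1+t)$, $S\to1=\tilde S$ and $\tilde I=0$.

The next result concerns habitats with moderate- or low-risk sites. It contains [7, Theorems 2.2 and 2.3].

**Theorem 2.2.** *Fix $d_I>0$ and let $(S,I)$ solve (1.2).*

1. *If $H^-\ne\emptyset$ or $|H^0\cap M^+|>0$, then the first alternative of Theorem 2.1 holds, with $S^*>0$ on $M^+\cup H^0\cup H^-$.*
2. *If $H^-=\emptyset$, $|H^0|=0$ and $\int_\Omega1/(\beta-\gamma)=\infty$, then $\|I(t_k)\|_\infty\to0$ and $\int_\Omega S(t_k)\to N$ along some sequence $t_k\to\infty$.*

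### 2.2. Results for system (1.3)

Let $\Omega_0=\{x\in\bar\Omega:I_0(x)>0\}$. The function
$$
G(\sigma)=|\Omega|\sigma+\int_{\Omega_0}(\rho\sigma-m)_+,\qquad\sigma\ge0,
$$
increases strictly and continuously from $0$ to $\infty$. Define $s^*$ by $G(s^*)=N$, and put $I^*=(\rho s^*-m)_+\chi_{\Omega_0}$.

**Theorem 2.3.** *Fix $d_S>0$ and let $(S,I)$ solve (1.3). As $t\to\infty$,*
$$
\|S(t)-s^*\|_\infty\to0,\qquad\|(I(t)-I^*)_+\|_\infty\to0,
$$
*and $I(t)\to I^*$ uniformly on compact subsets of $\Omega_0$. In particular, $I(t)\to I^*$ pointwise and in $L^p(\Omega)$ for $p<\infty$. The convergence is uniform on $\bar\Omega$ if $I^*$ is continuous.*

This limit was identified in [7, Proposition 2.5] under two extra hypotheses, which the authors suspected to be technical [7, Remark 2.4]. Theorem 2.3 and the following consequence of it give [7, Theorems 2.4–2.6].

**Corollary 2.1.** *Let $(S,I)$ solve (1.3), and put $Q=|\Omega|+\int_\Omega\rho_+$.*

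1. *$\lim_{t\to\infty}\min_{\bar\Omega} S\ge N/Q$ and $\limsup_{t\to\infty}(\|S\|_\infty+\|I\|_\infty)\le(1+\|\rho_+\|_\infty)N/|\Omega|$.*
2. *$I(t,x)\to0$ whenever $N\rho(x)\le|\Omega|m(x)$, in particular on $H^0\cup H^-$. If this inequality holds on $\bar\Omega$, then $(S,I)\to(N/|\Omega|,0)$ uniformly.*
3. *If $K\subset H^+\cap\Omega_0$ is compact and $N>Q\max_K(m/\rho)$, then $\liminf_{t\to\infty}\min_KI>0$.*
4. *Suppose that $H^+=\bar\Omega$, and put $\Lambda=\int_{\Omega_0}\rho$, $\mu=\int_{\Omega_0}m$ and $\hat S=(N+\mu)/(|\Omega|+\Lambda)$. If one of the inequalities*
$$
\frac{|\Omega|m}{\rho}<\min\Big\{N,\;N+\mu-\frac{N\Lambda}{|\Omega|}\Big\},\qquad\frac{(|\Omega|+\Lambda)m}{\rho}<N
$$
*holds on $\bar\Omega$, then $s^*=\hat S$ and $I^*=(\rho\hat S-m)\chi_{\Omega_0}$.*

**Remark 2.2.** Since $I$ vanishes outside $\Omega_0$, the condition $K\subset\Omega_0$ must also be understood in [7, Theorem 2.6(ii)]. Likewise, the uniform convergence of $I$ in [7, Proposition 2.5] requires $I^*$ to be continuous.

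## 3. Proof of main results for system (1.2)

The positive constants $c$ and $C$ below may depend on the solution, but not on $t$ or $x$.

### 3.1. The dichotomy

For $d>0$, let $P_t=e^{td\Delta}$ be the Neumann heat semigroup. We use the classical facts that $P_t1=1$ and that, for $t>0$, the kernel of $P_t$ is continuous and strictly positive on $\bar\Omega\times\bar\Omega$ (see [5]). Denote its minimum by $k_t$ and its maximum by $K_t$.

**Lemma 3.1.** *Let $\partial_tw=d\Delta w+f$ with $\partial_\nu w=0$.*

1. *For $t\ge\delta>0$,*
$$
\|w(t)\|_\infty\le K_\delta\|w(t-\delta)\|_1+\delta\sup_{[t-\delta,t]}\|f\|_\infty.
$$
*Hence, if $f$ is bounded for $t\ge1$ and $\|w(t)\|_1\to0$, then $\|w(t)\|_\infty\to0$.*
2. *If $w\ge0$ and $|f|\le Bw$, then for $t\ge1$,*
$$
e^{-B}k_1\|w(t-1)\|_1\le w(t,x)\le e^BK_1\|w(t-1)\|_1.
$$

*Proof.* The first estimate is Duhamel's formula on $[t-\delta,t]$. For its consequence, let $t\to\infty$ and then $\delta\to0$. For the second estimate, comparison gives $e^{-B}P_1w(t-1)\le w(t)\le e^BP_1w(t-1)$. ∎

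Let $(S,I)$ solve (1.2). By comparison, $I(t)\ge e^{-Bt}P_tI_0>0$ for $t>0$. Since $\partial_tS\ge\gamma I-\beta S$, also $S>0$ for $t>0$. Define
$$
y(t)=\int_\Omega I(t-1,\cdot)\le N,\qquad J=\int_1^\infty y(t)\,dt.
$$
Lemma 3.1(2) gives
$$
c\,y(t)\le I(t,x)\le C\,y(t),\qquad t\ge1,\ x\in\bar\Omega.\tag{3.1}
$$

The next lemma needs no assumption on the sign of $\beta-\gamma$.

**Lemma 3.2.** *If $J<\infty$, then the first alternative of Theorem 2.1 holds, with $S^*>0$ on $M^+\cup H^0\cup H^-$.*

*Proof.* By (2.1) and (3.1), $\|\partial_tS\|_\infty\le Cy$ is integrable, so $S$ converges uniformly to some $S^*$. Then $y(t)=N-\int_\Omega S(t-1)$ has a limit, which is zero because $J<\infty$. Thus $\int_\Omega S^*=N$, and $\|I(t)\|_\infty\to0$ by (3.1).

By (2.1), $\partial_tS\ge0$ wherever $\rho S\le m$. Hence $S^*\ge S(1,\cdot)>0$ on $H^0\cup H^-$, and $S^*\ge\min\{S(1,\cdot),m/\rho\}>0$ on $H^+\cap M^+$. ∎

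*Proof of Theorem 2.1.* By Lemma 3.2 we may assume that $J=\infty$. We show that $(S,I)\to(\tilde S,\tilde I)$ uniformly. Throughout, $t\ge1$.

**Step 1: the linear form.** By (3.1), $I$ is bounded. So is $S$, because $\partial_tS\le0$ wherever $S\ge r(m+I)$. Therefore (3.1) gives
$$
a(t,x)\ge c\,y(t).\tag{3.2}
$$
Put $u=(S-\tilde S)/r$ and $v=I-\tilde I$. Since $\int_\Omega(\tilde S+\tilde I)=N$, we have
$$
\int_\Omega(ru+v)=0.\tag{3.3}
$$
Since $m+I-\rho S=v-u$, system (1.2) becomes
$$
r\,\partial_tu=a(v-u),\qquad\partial_tv=d_I\Delta v+a(u-v),\qquad\partial_\nu v=0.\tag{3.4}
$$

**Step 2: decay in $L^2$.** Let $E=\int_\Omega(ru^2+v^2)$. By (3.4), (3.2) and $y\le N$,
$$
-\tfrac12E'=d_I\int_\Omega|\nabla v|^2+\int_\Omega a(u-v)^2\ge c\,y\int_\Omega\big[|\nabla v|^2+(u-v)^2\big].
$$
Let $\bar v$ be the mean of $v$. On expanding the squares in the first integral below, the cross term vanishes by (3.3). Writing $u-\bar v=(u-v)+(v-\bar v)$ and using the Poincaré inequality, we obtain
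$$
E\le\int_\Omega\big[r(u-\bar v)^2+(v-\bar v)^2\big]\le C\int_\Omega\big[|\nabla v|^2+(u-v)^2\big].
$$
Thus $E'\le-cyE$, which is (1.4). Since $J=\infty$, it follows that $E(t)\to0$.

**Step 3: uniform convergence.** The function $a(u-v)$ is bounded and $\|v(t)\|_1\to0$. Hence $\|v(t)\|_\infty\to0$ by Lemma 3.1(1). Solving the first equation of (3.4) and using (3.2), we get
$$
\|u(t)\|_\infty\le\|u(T)\|_\infty\,e^{-c\int_T^ty}+\sup_{\tau\ge T}\|v(\tau)\|_\infty,\qquad t\ge T\ge1.
$$
Letting $t\to\infty$ and then $T\to\infty$ gives $\|u(t)\|_\infty\to0$.

So $(S,I)\to(\tilde S,\tilde I)$ uniformly, and in particular $\tilde I\ge0$. If $\tilde I>0$, the second alternative holds. If $\tilde I=0$, the first holds with $S^*=rm$. The alternatives are exclusive because the limits of $I$ differ. Finally, $N\le\int_\Omega rm$ means $\tilde I\le0$, which rules out the second. ∎

### 3.2. Moderate- and low-risk sites

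*Proof of Theorem 2.2.* (1) The set $A=H^-\cup(H^0\cap M^+)$ has positive measure, and on it $S$ is nondecreasing in $t$. By monotone convergence, $\int_A\lim_{t\to\infty}S\le N$. Hence $S(\cdot,x_0)$ is bounded for some $x_0\in A$.

At $x_0$ and for $t\ge1$, we then have $a\ge cy$ by (3.1), and
$$
m+I-\rho S\ge m(x_0)+|\rho(x_0)|S(1,x_0)>0.
$$
Thus $\partial_tS(t,x_0)\ge cy(t)$. It follows that $J<\infty$, and Lemma 3.2 applies.

(2) Suppose that $\liminf_{t\to\infty}y>0$. By (3.1), $\delta\le I\le C$ for some $\delta>0$ and all large $t$. At each fixed $x\in H^+$, (2.1) then bounds $\partial_tS$ below by a positive number as long as $\rho S\le\delta/2$. Hence $\liminf_{t\to\infty}S\ge\delta/(2\rho)$ on $H^+$. Fatou's lemma gives $\int_\Omega1/\rho\le2N/\delta$, contrary to the hypothesis. So $y(t_k)\to0$ along some $t_k\to\infty$, and (3.1) finishes the proof. ∎

## 4. Proof of main results for system (1.3)

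Here $I_t:=\partial_tI=a(\rho S-m-I)$. Since $|I_t|\le BI$, we have $I\ge e^{-Bt}I_0$, and $I=0$ outside $\Omega_0$. We use a truncation of the Lyapunov functional from the proof of [7, Theorem 2.5].

*Proof of Theorem 2.3.* **Step 1: boundedness.** Let $M_T$ be the maximum of $S$ on $[0,T]\times\bar\Omega$. On this set $I_t\le0$ wherever $I\ge\|\rho\|_\infty M_T$, so $I\le\|I_0\|_\infty+\|\rho\|_\infty M_T$. Using Lemma 3.1(1) for $t\ge\delta$ and Duhamel's formula for $t\le\delta$, we find
$$
M_T\le\|S_0\|_\infty+K_\delta N+\delta B\big(\|I_0\|_\infty+\|\rho\|_\infty M_T\big).
$$
Choose $\delta$ with $\delta B\|\rho\|_\infty\le1/2$. It follows that $S$, $I$ and $I_t$ are bounded, and hence that $a\ge cI$.

**Step 2: $S$ approaches its mean.** Let $L=1+\sup S$. For $\xi\ge0$, put $Z(x,\xi)=\min\{L,(m+\xi)/\rho\}$ on $H^+$ and $Z(x,\xi)=L$ elsewhere. The nonnegative functional
$$
V=\int_\Omega\Big[\frac{S^2}2+\int_0^IZ(x,\xi)\,d\xi\Big]
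$$
satisfies
$$
V'=-d_S\int_\Omega|\nabla S|^2-\int_\Omega\big(S-Z(x,I)\big)I_t.
$$
Where $Z(x,I)<L$, we have $I_t=a\rho(S-Z)$ with $0\le a\rho\le B$. Where $Z(x,I)=L$, we have $I_t\le0$ and $S-Z\le-1$. As $I_t$ is bounded, $(S-Z)I_t\ge cI_t^2$ in both cases. Therefore
$$
\int_1^\infty\big(\|\nabla S\|_2^2+\|I_t\|_2^2\big)\,dt<\infty.\tag{4.1}
$$

Let $s(t)$ be the mean of $S(t)$, and let $w=S-s$. Then $|\Omega|s'=-\int_\Omega I_t$ and
$$
\frac d{dt}\|w\|_2^2=-2d_S\|\nabla S\|_2^2-2\int_\Omega wI_t.
$$
By (4.1) and the Poincaré inequality, $\|w\|_2^2$ and its derivative are both integrable on $(1,\infty)$. Hence $\|w\|_2\to0$. Lemma 3.1(1), with $f=-I_t-s'$, gives $\|S(t)-s(t)\|_\infty\to0$.

**Step 3: a lower bound for $s$.** Put $\phi=(\rho S-m)_+$. Both $I$ and $I+m-\rho S$ are at least $I-\phi$, so
$$
I_t\le-c\,(I-\phi)^2\qquad\text{wherever }I>\phi.\tag{4.2}
$$
Consequently $I\le\phi+C|I_t|^{1/2}$ everywhere.

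Let $\tau=\tau(t)$ minimize $\|I_t\|_2$ over $[t,t+1]$. By (4.1), $\|I_t(\tau)\|_2\to0$ and $s(\tau)-s(t)\to0$ as $t\to\infty$. Together with Step 2, this gives
$$
N=\int_\Omega S(\tau)+\int_{\Omega_0}I(\tau)\le G(s(t))+o(1).
$$
Thus $\liminf_{t\to\infty}s(t)\ge s^*$.

**Step 4: convergence.** Fix $\varepsilon>0$. By Steps 2 and 3, for all large $t$ we have $\rho S-m\ge I^*-\varepsilon$ on $\{I^*>0\}$. Then $I_t\ge c\varepsilon I$ wherever $I\le I^*-2\varepsilon$. Since $I\ge e^{-Bt}I_0$, on each compact subset of $\Omega_0$ we eventually have $I\ge I^*-2\varepsilon$.

Hence $\liminf_{t\to\infty}I\ge I^*$ pointwise, and Fatou's lemma gives
$$
|\Omega|\limsup_{t\to\infty}s(t)\le N-\int_\Omega I^*=|\Omega|s^*.
$$
So $S\to s^*$ uniformly, and $\phi\le I^*+\varepsilon$ on $\Omega_0$ for large $t$. By (4.2), $I_t\le-c\varepsilon^2$ wherever $I\ge I^*+2\varepsilon$. As $I$ is bounded, eventually $I\le I^*+2\varepsilon$ on all of $\bar\Omega$.

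Convergence in $L^p$ follows by dominated convergence. If $I^*$ is continuous, then $\{I^*\ge\varepsilon\}$ is a compact subset of $\Omega_0$, and so the convergence is uniform. ∎

*Proof of Corollary 2.1.* Since $|\Omega|\sigma\le G(\sigma)\le Q\sigma$, we have $N/Q\le s^*\le N/|\Omega|$. With Theorem 2.3, this gives (1)–(3).

For (4), it suffices to show that $m/\rho<\hat S$, because then $G(\hat S)=N$. This is immediate under the second condition. It is also immediate under the first if $\hat S\ge N/|\Omega|$. In the remaining case,
$$
|\Omega|\hat S=N+\mu-\Lambda\hat S\ge N+\mu-\frac{N\Lambda}{|\Omega|}>\frac{|\Omega|m}{\rho}.\qquad∎
$$

## 5. Discussion and conclusion

### 5.1. For system (1.2): immobile susceptibles

The total amount of infection $J$ decides the outcome. If $J$ is finite, the susceptible profile changes by a finite amount and the disease dies out. If $J$ is infinite in a high-risk habitat, the solution converges to $(\tilde S,\tilde I)$. Thus the disease persists exactly when $J=\infty$ and $N>\int_\Omega rm$. In that case $y$ is bounded below, and (1.4) shows that the convergence in $L^2$ is exponential. We have not addressed which initial data give $J=\infty$. Sufficient conditions are in [7, Proposition 2.2].

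### 5.2. For system (1.3): immobile infected individuals

For given coefficients, the limit depends on the initial data only through $N$ and $\Omega_0$. The susceptible population becomes homogeneous, and the disease survives precisely at the initially infected sites where $\rho s^*>m$.
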